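\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Dd}{\mathfrak D}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\mld}{\operatorname{mld}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{$(\epsilon,n)$-Complements on Surfaces via Maximal Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Han on the boundedness of
$(\epsilon,n)$-complements for surface pairs with DCC coefficients.
\end{abstract}

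\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex.

Complements go back to Shokurov's work on threefold flips \cite{Sho92}. He bounded
log canonical complements on surfaces \cite{Sho00}, and Birkar bounded them on
varieties of Fano type \cite{Bir19}; real coefficients are treated in
\cite{HLS19,Sho20}. Shokurov also asked for bounded complements which keep a given
lower bound $\epsilon$ on log discrepancies. For weak log Fano surfaces with standard
coefficients, Birkar obtained this with a smaller positive bound in place of
$\epsilon$ \cite{Bir04}. Chen and Han then proved the following theorem. The purpose
of this paper is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.6]{CH21}}]\label{thm:main}
Fix a real number $\epsilon\ge0$, positive integers $p,M$, and a DCC set
$\Gamma\subseteq[0,1]$. There is a positive multiple $n$ of $p$, determined by these
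data, such that a surface pair $(X/Z\ni z,B)$ has an $(\epsilon,n)$-complement $B^+$
whenever
\begin{enumerate}
\item $B\in\Gamma$,
\item the pair has an $(\epsilon,\Rr)$-complement, and
\item in case $\epsilon>0$, no elliptic fibration over $Z$ of the minimal resolution
of $X$ has a fiber of multiplicity greater than $M$ on its relatively minimal model.
\end{enumerate}
If $\Span_{\Qq_{\ge0}}\bigl((\bar\Gamma\cup\{\epsilon\})\setminus\Qq\bigr)$ contains
no nonzero rational number, one can also arrange $B^+\ge B$.
\end{thm}

Condition (3) cannot be dropped \cite[Example 1.7]{CH21}. If $-K_X$ is big over $Z$,
then so is the anticanonical divisor of the minimal resolution, and (3) is vacuous.
So the theorem contains the surface case of \cite[Conjecture 1.1]{CH21}.

For $\epsilon=0$ there are now boundedness theorems for surfaces with arbitrary
coefficients \cite{CHX24,Zen23}. The preprint \cite{OAI26} gives bounded klt
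complements of Fano contractions in all dimensions, which is a weaker conclusion than
keeping $\epsilon$. The only earlier proof of Theorem \ref{thm:main} that we know is
the original one.

\begin{rem}
The proof in \cite{CH21} reaches a finite set of coefficients by repeatedly extracting
a divisor, raising its coefficient and running an MMP. It then writes the boundary as
a convex combination of rational ones, using uniform polytopes for minimal log
discrepancies and for nefness. We replace the first process by the choice of a
\emph{maximal} boundary, and the second by a single $\Qq$-linear map applied to the
coefficients.

As a result we need no uniform polytopes, decomposed complements or termination
argument. We also do without Nakamura's conjecture, the semi-continuity of minimal log
discrepancies, Birkar's theorem on complements, and the index theorem of \cite{PS09}.
Apart from classical surface theory, we quote only Theorems
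\ref{thm:mmp}--\ref{thm:bpf}, all of which are also quoted in \cite{CH21}.
\end{rem}

\begin{rem}
Several ingredients come from earlier work, although we prove them here. Increasing a
boundary in order to control it is an old idea \cite{Sho00,Bir04,PS09}, and Theorem
\ref{thm:max} is a variant of \cite[Theorem 5.15]{CH21} with a different proof. Lemma
\ref{lem:anti} and Proposition \ref{prop:stab} follow \cite[\S5.1]{CH21}, which builds
on \cite{BS10,HLS19}. Lemma \ref{lem:smooth} is a special case of a theorem of
Kawakita \cite{Kaw14}. Lemma \ref{lem:graph} is a quantitative form of Alexeev's
description of long chains \cite{Ale93}. Perturbing coefficients $\Qq$-linearly is a
technique of \cite{Nak16,HLS19,CGN21}, and approximation in a prescribed direction is
used in \cite{HLS19,CH21,Sho20}. Section \ref{sec:free} follows the case division of
\cite[Lemma 6.5]{CH21}, including the idea of raising the coefficient of a multiple
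fiber to one. The difference is that our multiple does not depend on the denominator
of the boundary.
\end{rem}

\textit{Structure of the paper.} Section 2 outlines the argument, and Section 3 fixes
notation and states the quoted results. Section 4 contains the local lemmas. Section 5
proves Theorem \ref{thm:max}, and Section 6 proves Theorem \ref{thm:main}. Appendix A
derives the classical ACC for minimal log discrepancies of surfaces from Section 4.

\section{Sketch of the proof of Theorem \ref{thm:main}}

We may take $X$ smooth. Call a boundary \emph{admissible} if it has an
$(\epsilon,\Rr)$-complement. The main step is the following.

\begin{thm}\label{thm:max}
Fix $\epsilon\ge0$ and a DCC set $\Gamma\subseteq[0,1]$. There is a finite set
$\Phi\subseteq[0,1]$ with the following property. If $(X/Z\ni z,B)$ is a surface pair
with $X$ smooth and $B\in\Gamma$ admissible, then there is an admissible
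$\Theta\ge B$ such that, after shrinking $Z$,
\begin{enumerate}
\item $-(K_X+\Theta)$ is semiample over $Z$,
\item $1-a(E,X,\Theta)\in\Phi$ for every prime divisor $E$ over $X$ with
$a(E,X,\Theta)\le1$, and
\item $\lfloor\Delta\rfloor\le\Theta$ for every $(\epsilon,\Rr)$-complement $\Delta$
of $\Theta$.
\end{enumerate}
\end{thm}

To prove it, we close $\Gamma$ under limits and under the operation
$\sigma\mapsto1-\frac{1-\sigma}{l}$ that occurs in adjunction. We then replace $B$ by a
maximal admissible boundary with coefficients in $\Gamma$. We take $\Theta=B+N$, where
$N$ is the negative part of the Zariski decomposition of $-(K_X+B)$. By the ACC
theorems, admissibility survives a small increase of coefficients to values in
$\Gamma$. Maximality therefore keeps the coefficients of $\Theta$ from lying just below
an element of $\Gamma$. But if contracting $N$ produced a singularity with a large dual
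graph, convexity along that graph would give such a coefficient. So the graphs are
bounded, and finiteness follows.

Next we apply to the coefficients of $\Theta$ a $\Qq$-linear map $\varphi$ with
rational values which is close to the identity. On a smooth surface, being
$\epsilon$-lc and being nef both reduce to inequalities within a fixed finite set of
numbers, so $\varphi$ preserves them. If $I\varphi(\Theta)$ is integral, then
$-mI(K_X+\varphi(\Theta))$ is free over $Z$ for some $m$ independent of $\varphi$ and
$I$. A general member gives the complement, with $n=mI$.

\section{Preliminaries}

\subsection{Pairs and singularities}

Our terminology is that of \cite{KM98}, except that $a(E,X,B)$ denotes the \emph{log}
discrepancy. A \emph{surface pair} $(X/Z\ni z,B)$ is given by a projective contraction
$\pi:X\to Z$ of normal quasi-projective varieties with $\dim X=2$, a point $z\in Z$
with $\dim\bar z\le1$, and a boundary $B$ with $K_X+B$ $\Rr$-Cartier. We write
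$B\in\Gamma$ if the nonzero coefficients of $B$ lie in $\Gamma$.

Prime divisors over $X$ include the curves on $X$. Such a divisor \emph{lies over $z$}
if its center maps onto $\bar z$. The pair is \emph{$\epsilon$-lc over $z$} if every
divisor over $z$ has log discrepancy at least $\epsilon$. It is then lc over a
neighborhood of $z$. We shrink $Z$ around $z$ freely, and we ignore curves disjoint
from $\pi^{-1}(z)$. Recall that the crepant pullback of a boundary to the minimal
resolution is effective.

We use the following four results without proof.

\begin{thm}[{\cite[Theorems 3.3 and 8.1]{Fuj12}}]\label{thm:mmp}
Let $X$ be a $\Qq$-factorial surface, projective over $Z$, and let $B$ be any boundary.
One can run a $(K_X+B)$-MMP over $Z$. It ends with a $\Qq$-factorial surface which is
either a Mori fiber space or has log canonical divisor semiample over $Z$.
\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 1.5]{HMX14}}]\label{thm:acc}
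Let $\Gamma\subseteq[0,1]$ be a DCC set.
\begin{enumerate}
\item The lc thresholds of $\Rr$-Cartier divisors $B\in\Gamma$ on lc surfaces satisfy
the ACC.
\item The projective lc pairs $(F,B)$ with $\dim F\le2$, $B\in\Gamma$ and
$K_F+B\equiv0$ have their coefficients in a finite set.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Chapter 3]{Kol92}, \cite[\S4.1]{KM98}}]\label{thm:class}
Let $(S\ni s,B)$ be an lc germ with $S$ a surface singular at $s$.
\begin{enumerate}
\item Either the singularity is rational, or $K_S$ is Cartier and $B=0$ near $s$.
\item Suppose that the exceptional curves of the minimal resolution have positive log
discrepancies. Then they form an snc tree of smooth rational curves, each meeting at
most three others. This tree is a chain, or a chain with two $(-2)$-curves attached to
its last curve, or has at most $8$ vertices.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 2.2.4]{Fuj09}}]\label{thm:bpf}
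There is an absolute constant $m_0$ with the following property. Let $(W,D)$ be an lc
surface with $D$ rational, projective over $Z$. If $H$ is Cartier, and both $H$ and
$H-(K_W+D)$ are ample over $Z$, then $m_0H$ is free over $Z$.
\end{thm}

\subsection{Arithmetic of sets}

For a DCC set $\Gamma\subseteq[0,1]$, let $\Sigma\Gamma$ be the set of finite sums of
elements of $\Gamma$, including $0$. A bounded sum has boundedly many nonzero terms.
Hence $\Sigma\Gamma$ is DCC, it is closed if $\Gamma$ is closed, and its bounded subsets
are finite if $\Gamma$ is finite. Put
\[
\Dd(\Gamma)=\Bigl\{1-\frac{1-\sigma}{l}\ \Big|\
\sigma\in\Sigma(\bar\Gamma\cup\{1\}),\ \sigma\le1,\ l\in\Zz_{>0}\Bigr\}.
\]
This set contains $\bar\Gamma\cup\{0,1\}$. We call a DCC set $\Gamma$ \emph{saturated}
if $\Dd(\Gamma)=\Gamma$.

\begin{lem}[{cf.\ \cite[Proposition 3.4.1]{HMX14}}]\label{lem:sat}
If $\Gamma$ is DCC, then $\Dd(\Gamma)$ is saturated.
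\end{lem}

\begin{proof}
Only finitely many $l$ contribute to $\Dd(\Gamma)\cap[0,t]$ for $t<1$, so $\Dd(\Gamma)$
is closed and DCC. A sum $\sigma<1$ of its elements has at most one term with $l\ge2$,
since such a term is at least $\frac12$. Thus
$1-\sigma=\frac{1-\sigma_1}{l}-\sigma_2=\frac{1-(\sigma_1+l\sigma_2)}{l}$ with
$\sigma_1,\sigma_2\in\Sigma\bar\Gamma$. This gives $\Dd(\Dd(\Gamma))=\Dd(\Gamma)$.
\end{proof}

\subsection{Complements}

From now on $\epsilon\ge0$ is fixed. Put $\rho=1-\epsilon$ if $\epsilon<1$, and
$\rho=1$ otherwise.

\begin{defn}
Let $(X/Z\ni z,B)$ be a surface pair, and let $(X/Z\ni z,\Delta)$ be $\epsilon$-lc over
$z$. We call $\Delta$ an \emph{$(\epsilon,\Rr)$-complement} of $B$ if $\Delta\ge B$ and
$K_X+\Delta\sim_\Rr0$ over a neighborhood of $z$. We call $\Delta$ an
\emph{$(\epsilon,n)$-complement} of $B$ if, over a neighborhood of $z$,
\[
n(K_X+\Delta)\sim0\quad\text{and}\quad
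n\Delta\ge n\lfloor B\rfloor+\lfloor(n+1)\{B\}\rfloor .
\]
\end{defn}

The pushforward of a complement by a birational morphism over $Z$ is crepant, so it is
again a complement.

\begin{lem}\label{lem:bertini}
Suppose that some boundary on $X$ is admissible and that $(X/Z\ni z,B)$ is
$\epsilon$-lc over $z$. Suppose that $Z$ is affine and $-(K_X+B)\sim_\Rr\sum r_jH_j$,
where $0<r_j\le\rho$ and the $H_j$ are general members of free linear systems. Then
$B+\sum r_jH_j$ is an $(\epsilon,\Rr)$-complement of $B$. In particular, under the first
two assumptions, $B$ is admissible if $-(K_X+B)$ is semiample over $Z$.
\end{lem}

\begin{proof}
If $\bar z=Z$ and $\epsilon\ge1$, then every $(\epsilon,\Rr)$-complement is zero. Hence
$K_X\sim_\Rr0$ and $B+\sum r_jH_j=0$ over a neighborhood of $z$, and we are done.

Otherwise take a log resolution of $(X,B)$. If $\bar z\ne Z$, arrange that the preimage
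of $\bar z$ is part of the snc divisor. By Bertini's theorem, adding the pullbacks of
the $H_j$ keeps the divisor snc with coefficients at most $1$. It is then enough to test
the curves on the resolution which lie over $z$. Their log discrepancies do not change,
except for the components of the $H_j$ when $\bar z=Z$. These have log discrepancy
$1-r_j\ge\epsilon$.
\end{proof}

\begin{lem}\label{lem:anti}
Let $X$ be smooth, let $\Delta$ be an $(\epsilon,\Rr)$-complement of $0$, and let $B$ be
a boundary with $\lfloor\Delta\rfloor\le B$ and $\Supp B\subseteq\Supp\Delta$. Then one
can run a $-(K_X+B)$-MMP $f:X\to X'$ over $Z$. The surface $X'$ is $\Qq$-factorial, and
with $B'=f_*B$ we have
\[
f^*(K_{X'}+B')=K_X+B+N,\qquad N\ge0,\qquad \Supp N=\operatorname{Exc}(f).
\]
Either $-(K_{X'}+B')$ is semiample over $Z$, or there is a Mori fiber space $X'\to T$
over $Z$ with $K_{X'}+B'$ ample over $T$.
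\end{lem}

\begin{proof}
For small $t>0$, the divisor $\Delta_t=\Delta+t(\Delta-B)$ is a boundary, and
$K_X+\Delta_t\sim_\Rr-t(K_X+B)$. Apply Theorem \ref{thm:mmp} and the negativity lemma.
\end{proof}

\section{Log discrepancies in dimension two}

\subsection{Smooth points}

Let $B\ge0$ be a divisor on a smooth surface $Y$, and let $E$ be exceptional over $Y$.
Blow up the center of $E$ until it becomes a curve:
\[
Y=Y_0\leftarrow Y_1\leftarrow\dots\leftarrow Y_k .
\]
Let $y_i\in Y_i$ be the center and $E_{i+1}$ the exceptional curve over it, so that
$E_k=E$. We use the same names for strict transforms. Put $a_i=a(E_i,Y,B)$ and $a_0=1$.
Let $\mu_i$ be the multiplicity at $y_i$ of the strict transform of $B$. These
multiplicities do not increase. At most one $E_j$ with $j<i$ passes through $y_i$. Put
$a_i'=a_j$ if there is one, and $a_i'=1$ otherwise. Then
\begin{equation}\label{eq:blow}
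a_{i+1}-a_i=a_i'-\mu_i .
\end{equation}

\begin{lem}\label{lem:mult}
\begin{enumerate}
\item If $\mult_{y_0}B\le1$, then $a(E,Y,B)\ge2-\mult_{y_0}B$.
\item If $a(E,Y,B)\le1$, then $a_i\le1$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), induction on \eqref{eq:blow} gives $1\le2-\mu_0=a_1\le a_2\le\cdots$. For (2),
suppose that $a_{i+1}$ is the first term greater than $1$. The crepant pullback of $B$
to $Y_i$ is effective, with multiplicity $2-a_{i+1}<1$ at $y_i$. By (1),
$a(E,Y,B)\ge a_{i+1}>1$.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $\Psi\subseteq[0,1]$ be finite. The lc pairs $(Y,B)$ with $Y$ a smooth surface and
$B\in\Psi$ have, altogether, only finitely many log discrepancies in $[0,1]$.
\end{lem}

\begin{proof}
Let $E$ be exceptional with $a(E,Y,B)\le1$. All $a_i$ lie in $[0,1]$ by Lemma
\ref{lem:mult}, and all $\mu_i$ lie in the finite set $\Sigma\Psi\cap[0,2]$. Let $q$ be
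the size of this set.

Consider the indices with $\mu_i>0$. We have $a_i'\in\{a_{i-1}',1\}$ unless
$y_i\in E_{i-1}$. In that case both $y_{i-1}$ and $y_i$ lie on $E_{i-1}$, and
intersecting $E_{i-1}$ with the strict transform of $B$ gives
$\mu_{i-2}\ge\mu_{i-1}+\mu_i>\mu_{i-1}$. This happens fewer than $q$ times. So these
indices split into at most $3q$ intervals on which $(\mu_i,a_i')$ is constant.

On such an interval $[u,v]$, the numbers $a_u,\dots,a_{v+1}$ form an arithmetic
progression in $[0,1]$ with difference $a_u'-\mu_u$. If $a_0,\dots,a_u$ lie in a given
finite set, there are finitely many choices for the first term and the difference, and
hence for all the terms. Induction on the intervals gives a finite set depending only on
$\Psi$. Finally, if $u$ is the first index with $\mu_u=0$, then every later $a_i$ lies
in the finite set $\Sigma\{a_0,\dots,a_u\}\cap[0,1]$ by \eqref{eq:blow}.
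\end{proof}

\subsection{Singular points}

Let $(S\ni s,B)$ be an lc germ. Consider a resolution whose exceptional curves $E_i$
form an snc tree of smooth rational curves. Put $a_i=a(E_i,S,B)$ and $w_i=-E_i^2$, and
let $\beta_i$ be the intersection number of $E_i$ with the strict transform of $B$.
Adjunction gives
\begin{equation}\label{eq:adj}
w_ia_i+\beta_i+\sum_{j\ne i}(1-a_j)\,E_i\cdot E_j=2 .
\end{equation}
If $0<\eta\le a_i\le1$ for all $i$, then $w_i\le2/\eta$ and $\beta_i\le2$. The
intersection matrix is negative definite, so the weighted graph and the $\beta_i$
determine the $a_i$.

\begin{lem}\label{lem:graph}
Let $\Gamma$ be saturated, and let $\eta>0$ satisfy $\Gamma\cap(0,\eta)=\emptyset$. Let
$(S\ni s,B)$ be an lc germ with $S$ singular at $s$ and $B\in\Gamma$. Let $a$ be the
least log discrepancy of an exceptional curve on the minimal resolution. If
\[
\Gamma\cap[1-a,\,1-a+\eta]=\emptyset,
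\]
then $a>\eta$, and the minimal resolution has at most $8/\eta^2$ exceptional curves.
\end{lem}

\begin{proof}
Since $1\in\Gamma$, we have $\eta<a\le1$. By Theorem \ref{thm:class} we may assume that
the curves form a chain $E_1,\dots,E_r$, possibly with two $(-2)$-curves $L_1,L_2$
attached to $E_r$. Put $a_0=1$. For a plain chain put $a_{r+1}=1$. In the other case
\eqref{eq:adj} gives $a(L_j,S,B)=\frac12(1+a_r-\beta_{L_j})$, and we put
$a_{r+1}=a_r-\lambda$ with $\lambda=\frac12(\beta_{L_1}+\beta_{L_2})$. In both cases
\eqref{eq:adj} becomes
\begin{equation}\label{eq:chain}
a_{i-1}+a_{i+1}=w_ia_i+\beta_i\qquad(1\le i\le r).
\end{equation}
As $w_i\ge2$, the sequence $a_0,\dots,a_{r+1}$ is convex. We claim that
\begin{equation}\label{eq:slope}
k(a_{k+1}-a_k)>\eta\qquad\text{if }1\le k\le r\text{ and }a=a_k\le a_{k+1}.
\end{equation}

Define integers by $x_0=0$, $x_1=1$ and $x_{i-1}+x_{i+1}=w_ix_i$. Their successive
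differences are positive and nondecreasing, so $l=x_{k+1}-x_k$ satisfies
$0<x_k\le kl$. Multiply \eqref{eq:chain} by $x_i$ and sum over $1\le i\le k$. This
gives $x_{k+1}a_k-x_ka_{k+1}=1-\sigma$, where
$\sigma=\sum_{i\le k}x_i\beta_i\in\Sigma\Gamma$. Therefore
\[
0\le a-\frac{1-\sigma}{l}=\frac{x_k}{l}(a_{k+1}-a_k)\le k(a_{k+1}-a_k).
\]
If the right side were at most $\eta$, then $\sigma<1$ because $a>\eta$, and
$1-\frac{1-\sigma}l$ would lie in $\Gamma\cap[1-a,1-a+\eta]$. This proves
\eqref{eq:slope}.

Suppose that $L_1,L_2$ are present. If $\lambda=0$, convexity gives $a=a_r=a_{r+1}$,
contrary to \eqref{eq:slope}. So $\lambda\ge\eta/2$. Convexity now gives
$r\lambda\le a_0-a_r\le1$, and $r\le2/\eta$.

For a plain chain, choose $1\le k\le r$ with $a_k=a$, and put
$\delta_\pm=a_{k\pm1}-a\ge0$. After reversing the chain if necessary,
$\delta_-\ge\delta_+$. By convexity and \eqref{eq:slope},
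\[
k\delta_-\le1,\qquad(r+1-k)\delta_+\le1,\qquad k\delta_+>\eta .
\]
The number $\delta_-+\delta_+=(w_k-2)a+\beta_k$ is positive, hence at least $\eta$. We
obtain in turn $\delta_-\ge\eta/2$, $k\le2/\eta$, $\delta_+>\eta^2/2$, and
$r+1-k\le2/\eta^2$.
\end{proof}

\section{Maximal boundaries}

\subsection{Inversion of stability}

\begin{lem}\label{lem:tau}
Let $\Gamma\subseteq[0,1]$ be a DCC set. Every sufficiently small $\tau>0$ has the
following properties.
\begin{enumerate}
\item If $X$ is a $\Qq$-factorial surface, $B\in\Gamma$, and $(X/Z\ni z,(1-\tau)B)$ is
$\epsilon$-lc over $z$, then so is $(X/Z\ni z,B)$.
\item There is no projective lc pair $(F,tB)$ with $\dim F\le2$, $0\ne B\in\Gamma$,
$1-\tau\le t<1$ and $K_F+tB\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $0<t_i<1$ and $t_i\to1$, then $\bigcup_it_i\Gamma$ is a DCC set.

Suppose that (2) fails for $(F_i,t_iB_i)$ with $t_i\to1$. Choose a nonzero coefficient
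$\gamma_i$ of $B_i$. Along a subsequence $t_i\gamma_i$ increases strictly, contrary to
Theorem \ref{thm:acc}(2).

We check (1) at each point of $X$ over $z$. In codimension one, we only need
$(1-\tau)\gamma>1-\epsilon$ for the least $\gamma\in\Gamma$ exceeding $1-\epsilon$, if
there is one. Suppose that there are counterexamples $(X_i\ni x_i,B_i)$ at closed
points, with $\tau_i\to0$. By Theorem \ref{thm:acc}(1), $(X_i,B_i)$ is lc at $x_i$ for
large $i$. The function $t\mapsto\mld(X_i\ni x_i,tB_i)$ is then continuous on $[0,1]$,
since one log resolution computes it. It is at least $\epsilon$ at $1-\tau_i$ and less
than $\epsilon$ at $1$. So it takes a value in $(\epsilon-\frac1i,\epsilon)$ at some
$t_i\in(1-\tau_i,1)$. This contradicts the ACC for minimal log discrepancies of surfaces
(Theorem \ref{thm:mld}).
\end{proof}

\begin{prop}\label{prop:stab}
Let $\Gamma\ni1$ be a DCC set, and let $\tau$ be as in Lemma \ref{lem:tau}. If $X$ is
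smooth, $B\in\Gamma$, and $(1-\tau)B$ is admissible, then $B$ is admissible.
\end{prop}

\begin{proof}
Let $\Delta$ be an $(\epsilon,\Rr)$-complement of $(1-\tau)B$. Raise the coefficients of
$B$ along $\lfloor\Delta\rfloor$ to $1$; this preserves $(1-\tau)B\le\Delta$. Apply
Lemma \ref{lem:anti}, and put $\Delta'=f_*\Delta$. Since $(1-\tau)B'\le\Delta'$, Lemma
\ref{lem:tau}(1) shows that $(X',B')$ is $\epsilon$-lc over $z$.

Suppose that we reach a Mori fiber space $X'\to T$. Then $K_{X'}+B'$ is ample over $T$,
while $-(K_{X'}+(1-\tau)B')\sim_\Rr\Delta'-(1-\tau)B'\ge0$ is nef over $T$. Hence $B'$ is
ample over $T$, and $K_{X'}+tB'\equiv_T0$ for some $t\in[1-\tau,1)$. On a general fiber
this contradicts Lemma \ref{lem:tau}(2).

So $-(K_{X'}+B')$ is semiample over $Z$, and $B'$ has an $(\epsilon,\Rr)$-complement by
Lemma \ref{lem:bertini}. Its crepant pullback is at least $B+N\ge B$.
\end{proof}

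\subsection{Proof of Theorem \ref{thm:max}}

By Lemma \ref{lem:sat} we may assume that $\Gamma$ is saturated. Take $\tau$ as in Lemma
\ref{lem:tau}, let $\gamma_0$ be the least positive element of $\Gamma$, and put
$\eta=\tau\gamma_0$.

\medskip\noindent\textbf{Step 1.} We may assume that $B$ is maximal among the admissible
boundaries with coefficients in $\Gamma$.

First, on our fixed $X/Z\ni z$, the sum of the coefficients of an
$(\epsilon,\Rr)$-complement $\Delta$ is bounded. If $\pi^{-1}(z)$ is a point, then
$\Delta$ has multiplicity at most $2$ there. Otherwise let $A$ be the reduced fiber
$\pi^{-1}(z)$ if this is a curve, and an ample curve if $Z$ is a point. Each component of
$\Delta$ either has positive intersection with $A$ or is one of the finitely many
components of $A$. The bound follows from $\Delta\cdot A=-K_X\cdot A$.

Thus a totally ordered family of admissible boundaries with coefficients in $\Gamma$
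involves only finitely many curves. Its supremum $B_\infty$ has coefficients in the
closed set $\Gamma$, and some member of the family is at least $(1-\tau)B_\infty$. So
$B_\infty$ is admissible by Proposition \ref{prop:stab}, and Zorn's lemma applies.

\medskip\noindent\textbf{Step 2.} For every admissible $D\ge B$, every curve $C$ and every
$\gamma\in\Gamma$,
\begin{equation}\label{eq:max}
(1-\tau)\gamma\le\mult_CD\quad\Longrightarrow\quad\gamma\le\mult_CB .
\end{equation}
Otherwise, raising the coefficient of $C$ in $B$ to $\gamma$ would give a larger boundary
$B_1\in\Gamma$ with $(1-\tau)B_1\le D$. This $B_1$ would be admissible by Proposition
\ref{prop:stab}.

Taking $D=B$ shows that the coefficients of $B$ lie in
\[
\Phi_0=\{b\in\Gamma\mid b<(1-\tau)\gamma\text{ for all }\gamma\in\Gamma
\text{ with }\gamma>b\}.
\]
This set is finite, because distinct elements differ by more than $\eta$. Taking
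$\gamma=1$ shows that $\lfloor\Delta\rfloor\le B$ for every $(\epsilon,\Rr)$-complement
$\Delta$ of $B$.

Fix such a $\Delta$ and apply Lemma \ref{lem:anti}. Since
$-(K_X+B)\sim_\Rr\Delta-B\ge0$, we do not reach a Mori fiber space. Put $\Theta=B+N$.
Pulling back $B'\le f_*\Delta$ gives $\Theta\le\Delta$. So $\Theta$ is admissible and
satisfies (1) and (3).

\medskip\noindent\textbf{Step 3.} It remains to prove (2). Shrink $Z$ so that
$(X,\Theta)$ is lc and all $f$-exceptional curves lie over $z$. Let $s$ be a singular
point of $X'$. Let $C$ be an exceptional curve on its minimal resolution for which
$a=a(C,X',B')$ is least. Since $X$ is smooth, $C$ is also an $f$-exceptional curve on
$X$. Hence
\[
1-a=\mult_C\Theta>\mult_CB .
\]
Suppose that $\gamma\in\Gamma\cap[1-a,1-a+\eta]$. Then $\gamma\ge\gamma_0$, so
$(1-\tau)\gamma\le\gamma-\eta\le\mult_C\Theta$. By \eqref{eq:max},
$\gamma\le\mult_CB<1-a$, a contradiction.

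Lemma \ref{lem:graph} now gives $a>\eta$ and bounds the number of exceptional curves over
$s$. In \eqref{eq:adj} we have $w_i\le2/\eta$ and $\beta_i\in\Sigma\Phi_0\cap[0,2]$, so
only finitely many systems \eqref{eq:adj} can occur. Thus the crepant pullback of $B'$ to
the minimal resolution of $X'$ has coefficients in a finite set depending only on
$\epsilon$ and $\Gamma$. This pair has the same log discrepancies as $(X,\Theta)$, so
Lemma \ref{lem:smooth} gives (2). \qed

\section{Proof of the main result}

\subsection{Diophantine approximation}

\begin{lem}\label{lem:dio}
Let $\mathcal S\subseteq\Rr$ be a finite set containing $1$, and let $\delta>0$. Let
$\mathcal T\subseteq\mathcal S\cap\Rr_{\ge0}$ be such that
$\Span_{\Qq_{\ge0}}(\mathcal T\setminus\Qq)$ contains no nonzero rational number. Then
there are an integer $I\ge1$ and a $\Qq$-linear map
$\varphi:\Span_\Qq\mathcal S\to\Qq$ with $\varphi(1)=1$ such that
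\[
I\varphi(s)\in\Zz,\quad|\varphi(s)-s|<\delta/I\quad(s\in\mathcal S),\qquad
\varphi(t)\ge t\quad(t\in\mathcal T).
\]
\end{lem}

\begin{proof}
The group generated by $\mathcal S$ has a basis $\frac1q,r_1,\dots,r_k$ with
$q\in\Zz_{>0}$. Write $s=s_0+\langle v_s,r\rangle$, where $qs_0\in\Zz$, $v_s\in\Zz^k$ and
$r=(r_1,\dots,r_k)$. The origin is not in the convex hull of the $v_t$ with
$t\in\mathcal T\setminus\Qq$. Otherwise some rational convex combination of these $t$
would be a positive rational number. Hence the open cone
\[
U=\{u\in\Rr^k\mid\langle v_t,u\rangle>0\text{ for all }t\in\mathcal T\setminus\Qq\}
\]
is nonempty. By Kronecker's theorem there are $I\in q\Zz_{>0}$ and $e\in\Zz^k$ such that
$u=e-Ir$ lies in $U$ and is as small as we wish. Put $\varphi(r_j)=e_j/I$. Then
$I\varphi(s)\in\Zz$ and $I(\varphi(s)-s)=\langle v_s,u\rangle$.
\end{proof}

\subsection{Effective freeness}\label{sec:free}

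We recall Kodaira's formula \cite[V.7 and V.12]{BHPV04}. Let $g:X\to W$ be an elliptic
fibration with $X$ smooth, and let $g_0:X_0\to W$ be its relatively minimal model. Write
$g_0^*w=m_wF_w$, where $m_w$ is the multiplicity of the fiber. Each $F_w$ has a component
of coefficient one, and $F_w$ is a reduced curve with at most nodes if $m_w>1$.

Let $D$ be a boundary with $K_X+D\equiv_W0$. It is the crepant pullback of its image $D_0$
on $X_0$. Since $D_0\equiv_W0$, Zariski's lemma gives $D_0=\sum\theta_w(D)F_w$, where
$\theta_w(D)$ is the coefficient in $D$ of a curve that does not depend on $D$. Kodaira's
formula gives
\begin{equation}\label{eq:kod}
K_{X_0}+D_0=g_0^*\Bigl(K_W+\Lambda+\sum_wd_w\,w\Bigr),\qquad
d_w=1-\frac{1-\theta_w(D)}{m_w},
\end{equation}
for a suitable choice of the canonical divisor. Here $\Lambda$ is integral, and
$\deg\Lambda=\chi(\mathcal O_X)\ge0$ if $W$ is complete.

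\begin{lem}\label{lem:ell}
Let $\epsilon=0$, and let $\Phi$ and $\Theta$ be as in Theorem \ref{thm:max}. There is an
integer $M_0\ge1$, depending only on $\Phi$, with the following property. If $X\to W$ is
an elliptic fibration over $Z$ and $K_X+\Theta\equiv_W0$, then, after shrinking $Z$,
$\theta_w(\Theta)=1$ whenever $m_w>M_0$.
\end{lem}

\begin{proof}
Take $\tau$ from Lemma \ref{lem:tau} for $\Dd(\Phi)$, and let $M_0=\lceil1/\tau\rceil$. If
$W=Z$, remove all multiple fibers which do not lie over $z$. Define $\Theta_0'$ on $X_0$
by raising $\theta_w(\Theta)$ to $1$ whenever $m_w>M_0$. Then $(X_0,\Theta_0')$ is lc. Its
numbers $d_w'$ in \eqref{eq:kod} lie in $\Dd(\Phi)$ and satisfy $(1-\tau)d_w'\le d_w$. We
may assume that $\Theta_0'\ne\Theta_0$.

We claim that $-(K_{X_0}+\Theta_0')$ is semiample over $Z$. This is clear if $W=Z$.
Otherwise $Z$ is a point and $\deg(K_W+\Lambda+\sum d_ww)\le0$. Some $d_w$ is positive, so
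$W=\Pp^1$. Represent $\Lambda$ by distinct general points and put
$G=\Lambda+\sum d_w'w$. Then $(1-\tau)\deg G\le2$, so $\deg G\le2$ by Lemma
\ref{lem:tau}(2). This proves the claim.

By Lemma \ref{lem:bertini}, $\Theta_0'$ has a $(0,\Rr)$-complement. Its crepant pullback
is a complement of $\Theta$ which violates Theorem \ref{thm:max}(3).
\end{proof}

It is essential that the integer $m$ below does not depend on $I$.

\begin{prop}\label{prop:free}
Fix $c>0$ and a positive integer $M$, and put $m=12\,m_0\,M!\,\lfloor2/c\rfloor!$. Let
$(X/Z\ni z,D)$ be an lc surface pair with $X$ smooth. Suppose that $ID$ is integral for a
positive integer $I$, and that all nonzero coefficients of $D$ are at least $c$. Suppose
that $L=-I(K_X+D)$ is semiample over $Z$, and let $g:X\to W$ be the contraction over $Z$
that it defines. If $g$ is an elliptic fibration, suppose also that $m_w\le M$ or
$\theta_w(D)=1$ for each $w$. Then $mL$ is free over $Z$.
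\end{prop}

\begin{proof}
\emph{Case 1: $g$ is birational.} The pair $(W,g_*D)$ is lc, and $L=g^*H$ with
$H=-I(K_W+g_*D)$ ample over $Z$. At a rational singularity $H$ is Cartier, because a line
bundle of degree zero on every exceptional curve descends \cite[Theorem 12.1]{Lip69}. At
the other singular points it is Cartier by Theorem \ref{thm:class}(1). Apply Theorem
\ref{thm:bpf}.

\emph{Case 2: $g$ is an elliptic fibration.} All $M!\,Id_w$ are integers, so
\eqref{eq:kod} gives $M!\,L\sim g^*H$ with $H$ integral. Either $W=Z$, or $Z$ is a point
and $\deg H>0$, in which case $W=\Pp^1$ by \eqref{eq:kod}. In both cases $H$ is free over
$Z$.

\emph{Case 3: $L\equiv_T0$ for some $\Pp^1$-fibration $X\to T$ over $Z$.} Contracting
$(-1)$-curves in fibers, we may assume that $X$ is a $\Pp^1$-bundle over $T$. Then $L$ is
the pullback of a line bundle on $T$ which is nef over $Z$. If $T=Z$ or $T=\Pp^1$, we are
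done. So let $Z$ be a point and $T$ a curve of positive genus.

The horizontal part $D^h$ of $D$ has degree $2$ over $T$, so its support has degree at
most $2/c$. This support splits into sections after a finite base change $T'\to T$ whose
degree $k$ divides $\lfloor2/c\rfloor!$. Let $u:X'=X\times_TT'\to X$ be the projection.
Then $u^*(ID^h)$ is a sum of $2I$ sections, none occurring more than $I$ times. List them
as $S_1,\dots,S_{2I}$ with equal sections adjacent, so that $S_j\ne S_{j+I}$. The divisor
$K_{X'/T'}+S_j+S_{j+I}$ has degree zero on the fibers. By adjunction on $S_j\cong T'$, it
is linearly equivalent to the pullback of the effective divisor $S_{j+I}|_{S_j}$.

Sum over $1\le j\le I$. Since $|K_T|\ne\emptyset$ and $D\ge D^h$, we find that $-u^*L$ is
linearly equivalent to an effective divisor. As $L$ is nef, $u^*L\sim0$. Pushing forward
gives $kL\sim0$.

\emph{The remaining case.} If $W$ is a curve, a general fiber $F$ has $K_X\cdot F\le0$, so
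Case 2 or Case 3 applies. Let $W$ be a point, so that $K_X+D\sim_\Qq0$. If $D=0$, then $X$
is minimal of Kodaira dimension zero, and $12K_X\sim0$. If $D\ne0$, then
$\kappa(X)=-\infty$. So either Case 3 applies, or $X=\Pp^2$ and $L\sim0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

An $(\epsilon,\Rr)$-complement of $B$ pulls back to one of the strict transform of $B$ on
the minimal resolution, and $(\epsilon,n)$-complements push forward. So we may assume that
$X$ is smooth.

\medskip\noindent\textbf{Step 1.} We choose $n$ independently of the pair.

Take $\Phi$ from Theorem \ref{thm:max}, with $0,1\in\Phi$, and let $2c$ be its least
positive element. If $\epsilon=0$, replace $M$ by the $M_0$ of Lemma \ref{lem:ell}. Let $m$
be a common multiple of $p$ and of the integer in Proposition \ref{prop:free}, with
$1/m\le\rho$.

For $\theta\in\Phi$, let $\theta^-$ be the largest element of $\bar\Gamma\cup\{0\}$ not
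exceeding $\theta$. If the hypothesis in the last sentence of the theorem holds, put
$\mathcal T=\{\epsilon\}\cup\{\theta^-\mid\theta\in\Phi\}$. Otherwise put
$\mathcal T=\{\epsilon\}$. Let
\[
\mathcal S=\bigl(\Sigma(\Phi\cup(1-\Phi))\cap[0,3]\bigr)
\cup\{1-\epsilon,2-\epsilon\}\cup\mathcal T .
\]
Choose $\delta>0$ such that distinct elements of this finite set differ by more than
$2m\delta$. Take $I$ and $\varphi$ from Lemma \ref{lem:dio}, and put $n=mI$. Then $\varphi$
is strictly increasing on $\mathcal S$, and $\varphi(\epsilon)\ge\epsilon$.

Now take $\Theta\ge B$ from Theorem \ref{thm:max}, and let $D=\varphi(\Theta)$ be obtained
by applying $\varphi$ to the coefficients. Then $D$ is a boundary with the same support and
round-down as $\Theta$. Its nonzero coefficients are at least $c$, and $ID$ is integral.

\medskip\noindent\textbf{Step 2.} The pair $(X/Z\ni z,D)$ is $\epsilon$-lc over $z$.

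Let $E$ lie over $z$. If $E$ is a curve on $X$, then $\mult_E\Theta\le1-\epsilon$, and so
$\mult_ED\le1-\varphi(\epsilon)\le1-\epsilon$.

Otherwise blow up the successive centers $y_i$ of $E$, and let $\Theta_i$ be the crepant
pullbacks of $\Theta$. By linearity, those of $D$ are the $\varphi(\Theta_i)$. Stop at the
first $i$ for which either $\mu=\mult_{y_i}\Theta_i$ is less than $1$, or the blow-up of
$y_i$ extracts $E$. Then $\Theta_i$ is effective, so $\Theta_i\in\Phi$ by Theorem
\ref{thm:max}(2). Also $\mu\le2-\epsilon$. Hence $\mu\in\mathcal S$, and
$2-\varphi(\mu)\ge\varphi(\epsilon)\ge\epsilon$.

If the blow-up extracts $E$, then $a(E,X,D)=2-\varphi(\mu)$. If $\mu<1$, then
$\varphi(\Theta_i)$ is effective with multiplicity $\varphi(\mu)<1$ at $y_i$, and Lemma
\ref{lem:mult}(1) gives $a(E,X,D)\ge2-\varphi(\mu)$.

\medskip\noindent\textbf{Step 3.} The divisor $-n(K_X+D)$ is free over a neighborhood of
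$z$.

Let $C$ be a curve contracted over $Z$ with $C^2\le0$, and put $\theta=\mult_C\Theta$. By
adjunction, $-(K_X+\Theta)\cdot C=2-\sigma$, where
\[
\sigma=2p_a(C)+(1-\theta)(-C^2)+(\Theta-\theta C)\cdot C\ \in\ \Sigma(\Phi\cup(1-\Phi)).
\]
Theorem \ref{thm:max}(1) gives $\sigma\le2$, so $\sigma\in\mathcal S$. Thus
$-(K_X+D)\cdot C=2-\varphi(\sigma)\ge0$, with equality exactly when
$(K_X+\Theta)\cdot C=0$. Similarly, if $X=\Pp^2$ and $Z$ is a point, then
$\deg\Theta\le3$ gives $\deg D\le3$.

By Theorem \ref{thm:max}(3), Lemma \ref{lem:anti} applies to $D$ and any
$(\epsilon,\Rr)$-complement $\Delta$ of $\Theta$. Suppose that $-(K_X+D)$ is not nef over
$Z$. Then the MMP begins with an extremal contraction of $X$ on which $K_X+D$ is positive.
We have just seen that it contracts no curve with $C^2\le0$. So $Z$ is a point and $X$ has
Picard number one. If $\Delta=0$, then $K_X+D=K_X\equiv0$. If $\Delta\ne0$, then $-K_X$ is
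ample and $X=\Pp^2$. Both are impossible. Hence $-(K_X+D)$ is nef over $Z$, and it is
semiample over $Z$ by Lemma \ref{lem:anti}.

Suppose that it defines an elliptic fibration $X\to W$. If $\epsilon>0$, all $m_w$ are at
most $M$ by assumption. Let $\epsilon=0$. Components of fibers have $C^2\le0$, so
$K_X+\Theta\equiv_W0$. By Lemma \ref{lem:ell}, after shrinking $Z$, we have
$\theta_w(D)=\varphi(\theta_w(\Theta))=1$ whenever $m_w>M$. Thus Proposition
\ref{prop:free} applies in every case.

\medskip\noindent\textbf{Step 4.} Take $Z$ affine, let $G\in|-n(K_X+D)|$ be general, and
put $B^+=D+\frac1nG$. Then $n(K_X+B^+)\sim0$, and $(X/Z\ni z,B^+)$ is $\epsilon$-lc over
$z$ by Lemma \ref{lem:bertini}.

Let $b\le\theta$ be the coefficients of a curve in $B$ and $\Theta$. If $\theta=1$, then
$n\varphi(\theta)=n\ge n\lfloor b\rfloor+\lfloor(n+1)\{b\}\rfloor$. If $\theta<1$, then
\[
(n+1)b\le n\theta+\theta<n\varphi(\theta)+m\delta+\theta<n\varphi(\theta)+1 .
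\]
Since $n\varphi(\theta)$ is an integer, $\lfloor(n+1)b\rfloor\le n\varphi(\theta)$. So
$B^+$ is an $(\epsilon,n)$-complement of $B$.

Under the last hypothesis of the theorem we have $\theta^-\in\mathcal T$. Hence
$b\le\theta^-\le\varphi(\theta^-)\le\varphi(\theta)$, and $B^+\ge B$. \qed

\appendix
\section{The ACC for minimal log discrepancies of surfaces}

The following theorem is due to Alexeev \cite{Ale93} and Shokurov; see also
\cite[Appendix A]{HL20}. For completeness we deduce it from Section 4. Our treatment of the
$(-1)$-curve is close to \cite[Lemma 4.5]{CH21}.

\begin{thm}\label{thm:mld}
Let $\Gamma\subseteq[0,1]$ be a DCC set. The minimal log discrepancies at closed points of
lc surfaces $(S,B)$ with $B\in\Gamma$ satisfy the ACC.
\end{thm}

\begin{proof}
We may take $\Gamma$ saturated. Suppose that $a=\mld(S\ni s,B)$ increases strictly along a
sequence of germs. If $a>1$, then $s$ is a smooth point, and
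$a=2-\mult_sB\in2-\Sigma\Gamma$ by Lemma \ref{lem:mult}(1). This set satisfies the ACC, so
we may assume that $a<1$ throughout.

The numbers $1-a$ decrease strictly to a limit, and $\Gamma$ has a gap immediately above
that limit. After dropping finitely many germs, we can therefore fix $\eta>0$ with
$\Gamma\cap[1-a,1-a+\eta]=\emptyset$ for all of them. In particular $a>\eta$. We also
require that $\Sigma\Gamma$ misses $(0,\eta)$ and $(1,1+\eta)$.

Choose a divisor $E$ computing $a$ which is reached from the minimal resolution by as few
blow-ups as possible, and let $Y$ be the resulting surface. By Theorem \ref{thm:class}(2),
the exceptional curves of $Y\to S$ form an snc tree of rational curves, each meeting at most
four others. By Lemma \ref{lem:mult}(2), their log discrepancies lie in $(\eta,1]$. So their
weights are at most $2/\eta$.

It suffices to bound the number of these curves. Indeed, we may then assume that the
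weighted graph and the position of $E$ are fixed. The inverse of $(-E_i\cdot E_j)$ has
nonnegative entries, so \eqref{eq:adj} gives $a=c_0-\sum c_j\beta_j$ with fixed $c_0$, fixed
$c_j\ge0$, and $\beta_j\in\Sigma\Gamma$. Such numbers satisfy the ACC.

If $Y$ is the minimal resolution, Lemma \ref{lem:graph} gives the bound. Otherwise $E$ is
the only exceptional $(-1)$-curve, and all other exceptional curves have log discrepancy
greater than $a$. We bound the length of a path $E=C_0,C_1,\dots,C_t$ in the tree. Put
$\delta_i=a(C_i,S,B)-a(C_{i-1},S,B)$. Then $\delta_1>0$ and $\sum\delta_i\le1$, and
\eqref{eq:adj} gives
\[
\delta_{i+1}\ge\delta_i+(-C_i^2-2)\eta\qquad(1\le i<t).
\]
If $C_1$ is the only neighbor of $E$, then \eqref{eq:adj} at $E$ shows that
$1+\delta_1\in\Sigma\Gamma$. So $\delta_1\ge\eta$ and $t\le1/\eta$.

If $E$ has another neighbor $C'$, take $j\ge0$ maximal such that $C_1,\dots,C_j$ are
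$(-2)$-curves. Contracting $C_0,\dots,C_j$ in turn raises $C'^2$ by $j+1$ and leaves it
negative. Hence $j+1<2/\eta$. Since $\delta_i\ge\eta$ for $i\ge j+2$, we get $t\le3/\eta$.
\end{proof}

\end{document}
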